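# Exact Asymptotic Coverage of Bayesian Additive Trees for Density Ratios

Claude

*Autonomous unpublished manuscript*

**Abstract.** A credible interval for a density ratio shows where two distributions differ and by how much, provided that it covers the truth as often as it claims. We determine the asymptotic coverage of the pointwise intervals produced by Bayesian additive regression trees (BART) under the balancing loss. The dimension is arbitrary but fixed, the trees and the temperature are learned from the data, and only the ratio of the two densities is assumed smooth. Once the number of trees exceeds $n^{1/2+\delta}$, a Bernstein–von Mises theorem holds at all but a vanishing fraction of the observations. The limiting coverage at $x$ is $2\Phi(z\sqrt{2/\varrho(x)})-1$, where $z$ is the nominal normal quantile and $\varrho(x)$ is an explicit function of the local density ratio, the overlap and the sample proportions. Nominal 95% intervals therefore cover 99.4% of the time for equal samples from one distribution, and they undercover where the ratio is extreme. A rescaling computed from the posterior draws makes the coverage asymptotically exact. The same proof gives the limit 99.4% for BART regression.

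## 1 Introduction

When two samples are compared, the scientific conclusion is usually local: one group is over-represented in some part of the sample space, by roughly some factor. An estimate of the density ratio supports such a conclusion only if it comes with a reliable measure of error.

Awaya, Xu and Ma (2025) obtain one by combining the BART prior (Chipman et al., 2010) with a pseudo-likelihood built from their balancing loss. In their experiments the pointwise credible intervals are conservative in some scenarios, including the null, and too short in others. Later theory for this loss concerns point estimates (Liu and Guo, 2026). It remains to find out when the intervals can be trusted, and how to repair them otherwise.

The same question arises for BART in regression. Posterior contraction has been studied extensively (Linero and Yang, 2018; Ročková and Saha, 2019; Ročková and van der Pas, 2020), but contraction rates do not determine coverage. Castillo and Ročková (2021) construct confidence bands from a single Bayesian tree with a wavelet structure. To our knowledge, no published result gives the limiting coverage of the ordinary pointwise intervals of a sum of trees.

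As the number of trees grows, the prior approaches a Gaussian process (Petrillo, 2024). McCartan and Huang (2026) study this limit and obtain estimation rates for ridge regression on random tree features. For Gaussian priors in regression, pointwise coverage was analyzed by Sniekers and van der Vaart (2015) and Yang et al. (2017). These results do not transfer to BART. The posterior concentrates on a set of exponentially small prior probability, on which a central limit theorem for the prior gives no information, and the posterior adapts the trees to the data.

We prove a Bernstein–von Mises theorem for the finite ensemble, with slightly more than $\sqrt n$ trees, and compute the limiting coverage. Two effects determine it. The roughness of the prior makes the posterior variance too large by a factor of two, in every dimension. This extends a phenomenon known for Brownian motion priors on an interval (Sniekers and van der Vaart, 2015). The loss makes the variance too small by a local factor $\varrho(x)$. This is a pointwise form of the sandwich discrepancy of parametric quasi-posteriors (Chernozhukov and Hong, 2003). Both factors are explicit, so both can be removed.

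Our proof rests on the fact that the posterior has about $\sqrt n$ effective parameters. To identify almost all of its marginals, it is enough to compute a perturbed log-normalizing constant with error polynomially smaller than $\sqrt n$. We show that this precision survives both the randomness of the trees and the nonlinearity of the loss. Perturbing a log-normalizing constant is a standard device in statistical physics. Our use of leverage scores follows the random-feature literature (Bach, 2017; Rudi and Rosasco, 2017).

Section 2 describes the posterior and the kernel of the tree prior. Section 3 states the results, and Section 4 concludes. All proofs are in the Supplementary Materials.

## 2 Generalized Bayesian Inference on Additive Trees

### 2.1 The Posterior under the Balancing Loss

We observe independent i.i.d. samples of sizes $n_0$ and $n_1$ from densities $p$ and $q$ on $[0,1]^d$. Pool them as $X_1,\dots,X_n$, with labels $y_i=1$ for the first sample and $y_i=-1$ for the second. The target is $F^*=\frac12\log(p/q)$. Let $n_{\min}=\min(n_0,n_1)$ and $\zeta_j=n_{\min}/n_j$, and let $\zeta(i)$ be the weight of the sample containing $X_i$. The pseudo-likelihood is
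$$\tau^{2n_{\min}}\exp\Big\{-\tau\sum_{i=1}^n\zeta(i)e^{-y_iF(X_i)}\Big\},$$
and the temperature $\tau$ has a $\mathrm{Gamma}(a_0,b_0)$ prior.

Under the prior, $F=\sum_{k=1}^K\sum_{A\in T_k}\beta_{k,A}\mathbf 1_A$, where $A$ runs over the leaves of independent trees $T_1,\dots,T_K$. A node at depth $l$ splits with probability $\pi_l=a_T(1+l)^{-b_T}$, along a uniformly chosen coordinate and at a uniform point of the node's range.

The leaf parameters are independent. With $\lambda=\lambda_0K$, the $\mathrm{InverseGauss}(1,\lambda)$ law is given to $e^{\beta_{k,A}}$ for odd $k$ and to $e^{-\beta_{k,A}}$ for even $k$. The hyperparameters $a_T\in(0,1)$ and $b_T,\lambda_0,a_0,b_0>0$ are fixed. This is the model of Awaya, Xu and Ma (2025), and we denote its posterior by $\Pi$.

### 2.2 The Kernel of the Tree Prior

Cut $[0,1]$ at a uniform point, cut each piece in the same way, and continue for $r$ rounds. Let $m_r$ be the expected counting measure of the resulting $2^r$ intervals. Let $e_r(u)$ be the intensity of their endpoints at $u\in(0,1)$, counted with multiplicity.

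Summing over root-to-leaf paths, the expected counting measure of the leaves of one tree is
$$\mathfrak m=\sum_{r\in\mathbb N_0^d}\theta_r\bigotimes_{j=1}^d m_{r_j},\qquad \theta_r=\binom{|r|}{r_1,\dots,r_d}d^{-|r|}(1-\pi_{|r|})\prod_{l<|r|}\pi_l .$$
Define
$$\kappa(x,x')=\frac1{\lambda_0}\int\mathbf 1_A(x)\mathbf 1_A(x')\,\mathfrak m(dA),\qquad \Lambda(x)=\frac1{\lambda_0}\sum_r\theta_r\prod_{j}e_{r_j}(x_j).$$
Thus $\lambda_0\Lambda(x)$ is the intensity of leaf corners at $x$. It is positive and finite in the interior of the cube.

Let $\mathcal H$ be the reproducing kernel Hilbert space of $\kappa$. It contains the space $H^1_{\rm mix}$ of functions whose mixed weak derivatives, of order at most one in each variable, are square integrable. In particular it contains every $C^d$ function.

## 3 Coverage of Pointwise Credible Intervals

### 3.1 A Bernstein–von Mises Theorem

Let $\mathrm{BC}=\int\sqrt{pq}$ be the Bhattacharyya coefficient, and put
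$$\tau_0=\frac1{\mathrm{BC}},\qquad N=n_{\min}\tau_0,\qquad W=2\sqrt{pq},\qquad \varrho(x)=\frac{\tau_0}{2}\Big\{\zeta_0e^{-F^*(x)}+\zeta_1e^{F^*(x)}\Big\}.$$
Let $I_\alpha(x)$ be the equal-tailed $(1-\alpha)$ credible interval for $F(x)$, and let $z_\alpha=\Phi^{-1}(1-\alpha/2)$.

We evaluate intervals at the observations, as in the calibration plots of Awaya, Xu and Ma (2025). With $X$ the first observation of either sample, the *coverage function* is
$$\mathrm{cov}_n(x)=\Pr\{F^*(X)\in I_\alpha(X)\mid X=x\}.$$

**Theorem 1.** *Suppose that $p$ and $q$ are continuous and positive, that $F^*\in H^1_{\rm mix}$, and that $n_0/n_1$ has a limit in $(0,\infty)$. Let $K$ be even, with $n^{1/2+\delta}\le K\le n^{1/\delta}$ for some $\delta>0$. Then the posterior of $\tau$ concentrates at $\tau_0$, and there are a random function $\hat F$ and a deterministic function $\sigma_n$ with the following properties.*

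1. *In probability,*
$$\frac1n\sum_{i=1}^n\sup_{z\in\mathbb R}\Big|\Pi\big\{F(X_i)\le\hat F(X_i)+z\sigma_n(X_i)\big\}-\Phi(z)\Big|\to0 .$$
2. *For every $x\in(0,1)^d$,*
$$\sigma_n^2(x)\sim\frac{\pi^{1-d}}{2^d(d-1)!}\sqrt{\frac{\Lambda(x)}{NW(x)}}\,(\log n)^{d-1}.$$
3. *The coverage function satisfies*
$$\int_{[0,1]^d}\Big|\mathrm{cov}_n(x)-\Big\{2\Phi\Big(z_\alpha\sqrt{2/\varrho(x)}\Big)-1\Big\}\Big|\,dx\to0 .$$

*If the temperature is held fixed, the same statements hold with $\tau_0$ equal to its value.*

*Remark 1*: The limiting coverage depends on neither the dimension nor the hyperparameters. When $p=q$, nominal 95% intervals have limiting coverage 99.4% for equal sample sizes and 99.98% for a 9:1 split. This agrees qualitatively with the conservative null experiments of Awaya, Xu and Ma (2025).

*Remark 2*: For equal sample sizes, the limiting coverage is at least nominal exactly where $\cosh F^*(x)\le2\,\mathrm{BC}$. If $\mathrm{BC}$ is close to one, undercoverage begins at a density ratio of about 14 or $1/14$. If $\mathrm{BC}<1/2$, it occurs everywhere. No fixed temperature gives nominal coverage throughout unless $\varrho$ is constant.

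*Remark 3*: The theorem also describes the detection of differences. On a region where $p=q$, the limiting rate at which zero is excluded is at most $\alpha$ if and only if $\mathrm{BC}\ge(\zeta_0+\zeta_1)/4$. Where $p\ne q$, zero is excluded on the correct side with probability tending to one.

### 3.2 Calibrating the Intervals

Let $\tilde F(x)$ and $\tilde\tau$ be posterior medians. Put $\hat\varrho(x)=\tilde\tau\{\zeta_0e^{-\tilde F(x)}+\zeta_1e^{\tilde F(x)}\}/2$ and
$$I^{\rm cal}_\alpha(x)=\tilde F(x)+\sqrt{\hat\varrho(x)/2}\,\big\{I_\alpha(x)-\tilde F(x)\big\}.$$
This requires no refitting and no estimate of either density.

**Corollary 1.** *Under the assumptions of Theorem 1, the coverage function of $I_\alpha^{\rm cal}$ converges to $1-\alpha$ in $L^1$.*

### 3.3 BART for Regression

Suppose instead that $Y_i=F^*(X_i)+\varepsilon_i$. The $X_i$ are i.i.d. with a continuous positive density on $[0,1]^d$, and the errors are independent $N(0,s^2)$. Use the Gaussian likelihood, the trees of Section 2.1, $N(0,1/\lambda)$ leaf parameters, and an inverse gamma prior on the error variance.

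**Corollary 2.** *If $F^*\in H^1_{\rm mix}$ and $n^{1/2+\delta}\le K\le n^{1/\delta}$, then statement 1 of Theorem 1 holds, and $\mathrm{cov}_n\to2\Phi(\sqrt2\,z_\alpha)-1$ in $L^1$. Shrinking each interval about the posterior median by the factor $1/\sqrt2$ gives limiting coverage $1-\alpha$.*

## 4 Conclusion

With slightly more than $\sqrt n$ trees, the pointwise intervals of BART have a simple limiting coverage. They are conservative in regression. Under the balancing loss they are conservative when the two distributions are close and too short when they are far apart. In both problems an explicit rescaling makes them exact.

The results have limitations. They concern the exact posterior, and they hold at almost all observations rather than at a prescribed point. The dimension is fixed, and for $d\ge2$ we expect the limit to be approached only logarithmically. The length of the intervals is of order $n^{-1/4}(\log n)^{(d-1)/2}$ and does not adapt to extra smoothness. Finally, we have not shown that $\sqrt n$ trees are necessary.

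# Supplementary Materials

## A Proofs

We may assume $\delta\le1/50$. Set
$$\eta=n^{-\delta/4},\qquad M=\lceil\eta^{-3}\rceil .$$
Write $u\prec v$, or $u=O_\prec(v)$, if for every $\epsilon>0$ we have $|u|\le n^\epsilon v$ outside an event of superpolynomially small probability. This relation survives union bounds over polynomially many events. For a signed measure $\mu$, write $\kappa[\mu]=\iint\kappa\,d\mu\,d\mu$. For matrices, $\|\cdot\|_1$ is the trace norm and $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

Besides scalar inequalities and Gaussian concentration, we use two standard bounds.

- A sum of $m$ independent centered Hilbert space vectors of norm at most $u$ has norm $\prec u\sqrt m$ (Pinelis, 1994).
- Let $Z_i$ be independent positive operators with $\|Z_i\|\le u$, where $n^{-C}\le u\le1$. If $\sum\mathbb EZ_i\preceq CI$ has trace at most $n^C$, then $\|\sum(Z_i-\mathbb EZ_i)\|\prec\sqrt u$ (Tropp, 2015; Minsker, 2017). We call this the operator Bernstein inequality.

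### A.1 Properties of the Tree Prior

**Lemma A.1.**

(a) *The number of leaves satisfies $\mathbb Ee^{t|T|}<\infty$ for all $t$. Also $\sum_r\theta_rC^{|r|}<\infty$ for all $C$.*

(b) *The function $e_r$ is continuous, and $e_r(u)\le C_\epsilon^r\{u(1-u)\}^{-\epsilon}$ for every $\epsilon\in(0,1)$.*

(c) *We have $\kappa[\delta_x-\delta_{x'}]\le C|x-x'|^{1/2}$ and $\|g\|_{\mathcal H}\le C\|g\|_{H^1_{\rm mix}}$.*

(d) *For every box $A$ there is $g_A$ with $\|g_A\|_{\mathcal H}^2\prec n^{1/2}$ such that $|\mathbf 1_A-g_A|$ is bounded by a sum of $O(\log^dn)$ indicators of boxes of volume $O(n^{-1/2})$.*

*Proof.* (a) A subtree rooted at depth $D$ has $j$ leaves with probability at most $4^j\pi_D^{j-1}$, and $\pi_D\to0$. Since there are at most $2^D$ such subtrees, the first claim follows. The second follows from $\sum_{|r|=D}\theta_r\le(D!)^{-b_T}$.

(b) Under $m_r$ with $r\ge1$, the intervals $[0,b]$ and $[a,1]$ have densities $\gamma_r(b)$ and $\gamma_r(1-a)$, where
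$$\gamma_r(b)=\frac{(-\log b)^{r-1}}{(r-1)!}\le\epsilon^{-r}b^{-\epsilon}.$$
The remaining intervals have a density $f_r$, with $f_1=0$ and
$$f_{r+1}(a,b)=\frac{\gamma_r(b)}b+\frac{\gamma_r(1-a)}{1-a}+\int_0^a\frac{f_r(s,b)}{b-s}ds+\int_b^1\frac{f_r(a,s)}{s-a}ds .$$
By induction, $f_r$ is continuous on $\{a<b\}$ and
$$f_r(a,b)\le(3/\epsilon)^r(b-a)^{-\epsilon}\{b^{-1}+(1-a)^{-1}\}.$$
Integrating out one endpoint gives the bound on $e_r$. Uniform integrability gives continuity.

(c) A box containing exactly one of $x,x'$ has an endpoint between $x_j$ and $x'_j$ for some $j$. The first claim therefore follows from (a) and (b). Keeping only the terms $r\in\{0,1\}^d$ shows that $\kappa\succeq c\prod_j\{1+\min(x_j,x_j')\}$. This product is a reproducing kernel for $H^1_{\rm mix}$.

(d) We use the construction of Smolyak (1963). A box is a signed sum of at most $2^d$ orthants, so it suffices to treat $\prod_j\mathbf 1\{x_j>u_j\}$. In each coordinate, let $s_l(x)=\min\{1,2^l(x-u)_+\}$, $s_{-1}=0$ and $D_l=s_l-s_{l-1}$. Then $|D_l|\le1$, the support of $D_l$ has length at most $2^{1-l}$, and $\|D_l\|^2_{H^1}\le C2^l$.

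Take $g_A=\sum_{|l|\le L}\bigotimes_jD_{l_j}$ with $2^L\asymp n^{1/2}$. The norm bound follows from (c). Group the omitted indices by the first $j$ with $l_1+\dots+l_j>L$ and by $(l_1,\dots,l_{j-1})$. Each group sums to a function bounded by one and supported in a box of volume $O(2^{-L})$. ∎

### A.2 The Pointwise Variance

For $t>0$ and a continuous $\omega>0$, give $\mathcal H$ the squared norm $\|g\|_{\mathcal H}^2+t\int g^2/\omega$. Let $R_x$ represent evaluation at $x$ in this norm. By Cauchy–Schwarz,
$$V_t(x;\omega):=R_x(x)=\sup_{g\neq0}\frac{g(x)^2}{\|g\|^2_{\mathcal H}+t\int g^2/\omega}=\min_{\varphi}\Big\{\kappa[\delta_x-\varphi]+\frac1t\int\varphi^2\omega\Big\}.\tag{1}$$
The minimum is over $\varphi\in L^2$, identified with $\varphi\,dx$, and is attained at $\varphi=tR_x/\omega$.

**Lemma A.2.**

(a) *Uniformly in $x$, $V_t\le C_\epsilon t^{-1/2+\epsilon}$ for $t>0$ and $\epsilon\in(0,1/2)$. Moreover $V_t\ge ct^{-1/2}$ for $t\ge1$.*

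(b) *For $x\in(0,1)^d$, as $t\to\infty$,*
$$V_t(x;\omega)\sim\frac{\pi^{1-d}}{2^d(d-1)!}\sqrt{\Lambda(x)\omega(x)/t}\;(\log t)^{d-1}.$$

*Proof.* (a) For the lower bound, take $g$ in (1) to be a tent of width $t^{-1/2}$ in the first coordinate. For $t\le1$, the upper bound follows from $V_t\le1/\lambda_0$.

For $t>1$, let $\Delta_l$ be the difference of the uniform distributions on the dyadic intervals of levels $l$ and $l-1$ containing $x_j$. Let $\Delta_0$ be uniform on $[0,1]$. For $l\ge1$, $\Delta_l(I)$ vanishes unless $I$ has an endpoint inside the larger interval. By Lemma A.1, the tensor products therefore satisfy $\kappa[\Delta_l]\le C_\epsilon2^{-(1-\epsilon)|l|}$, and they sum to $\delta_x$ in the seminorm $\kappa[\cdot]^{1/2}$. Their densities have squared $L^2$ norm at most $2^{|l|}$. Take $\varphi=\sum_{|l|\le L}\Delta_l$ with $2^L\asymp t^{1/2}$.

(b) First consider one coordinate. Let $U$ be an open interval of small length $w$ centered at $x_j$. Let $(s_l)_{l\ge1}$ and $(c_l)_{l\ge0}$ be the orthonormal sine and cosine bases of $L^2(U)$, extended by zero. For a signed measure $\mu$, write $\bar\mu(u)=\mu[0,u]$. Define
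$$e_r^-=\inf_U\gamma_r(u)+\inf_U\gamma_r(1-u)+\int_{v\notin U}\inf_{u\in U}f_r(u\wedge v,u\vee v)\,dv,\qquad e_r^+=(1+w)\big(2\sup_Ue_r-e_r^-\big),$$
with $e_0^\pm=0$. Both quantities tend to $e_r(x_j)$ as $w\to0$, and both are at most $C^r$.

An interval with endpoints $u\in U$ and $v\notin U$ has $\mu$-measure $\pm\{\bar\mu(u)-c(v)\}$. Hence
$$\int\mu(I)^2dm_r\ge e_r^-\min_c\int_U(\bar\mu-c)^2=e_r^-\sum_{l\ge1}\Big(\frac w{\pi l}\Big)^2\mu(s_l)^2 .\tag{2}$$

Now let $\mu$ be supported in $U$ with total mass zero. An interval with one endpoint $u$ in $U$ contributes $\bar\mu(u)^2$. An interval with both endpoints in $U$ contributes at most twice the sum of the two such terms, and these endpoints have intensity at most $e_r(u)-e_r^-$. For a general $\mu$ supported in $U$, split off its mass as a uniform measure and use $(a+b)^2\le(1+w)a^2+(1+1/w)b^2$. This gives
$$\int\mu(I)^2dm_r\le e_r^+\sum_{l\ge1}\Big(\frac w{\pi l}\Big)^2\mu(c_l)^2+(1+w)\mu(c_0)^2.\tag{3}$$

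Inequalities (2) and (3) compare positive semidefinite kernels. They therefore survive tensor products and summation against $\theta_r/\lambda_0$.

Insert them in (1), restricting $\varphi$ to the cube of side $w$ around $x$ for the upper bound, and minimize coefficient by coefficient. At the center of this cube only odd sines and even cosines are nonzero. Up to an error $O(t^{-1/2}\log^{d-2}t)$ from indices with a zero entry, $V_t$ lies between the two sums
$$\Big(\frac2w\Big)^d\sum_l\Big\{\frac{(\pi/w)^{2d}(l_1\cdots l_d)^2}{\Lambda^\pm}+\frac t{\omega^\pm}\Big\}^{-1}.$$
The lower sum runs over indices with all entries odd, and the upper sum over indices with all entries even and positive. Here $\Lambda^\pm\to\Lambda(x)$ and $\omega^\pm\to\omega(x)$ as $w\to0$.

In either family, the number of indices with $l_1\cdots l_d\le y$ is asymptotic to $2^{-d}y(\log y)^{d-1}/(d-1)!$. Summation by parts gives the stated expression with $\Lambda^\pm$ and $\omega^\pm$, and the explicit powers of $w$ cancel. Let $w\to0$. ∎

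### A.3 The Center of the Posterior

Put $a_i=\tau_0\zeta(i)e^{-y_iF^*(X_i)}$, which is bounded above and away from zero. Put $\xi(g)=\sum_ia_iy_ig(X_i)$. Direct calculation gives
$$\mathbb E\sum_ia_ig(X_i)=N\!\int Wg,\qquad\mathbb E\xi(g)=0,\qquad\mathbb E\sum_ia_i^2g(X_i)^2=N\!\int\varrho Wg^2.\tag{4}$$
From now on, $R_x$ refers to the norm $\|g\|_*^2=\|g\|_{\mathcal H}^2+N\int Wg^2$, and
$$\sigma_n^2(x)=V_N(x;1/W).$$
Lemma A.2 proves statement 2 of Theorem 1. It also gives $cn^{-1/2}\le\sigma_n^2\prec n^{-1/2}$ and $\|g\|_\infty\prec n^{-1/4}\|g\|_*$.

Let $\hat F$ minimize $\|F\|^2_{\mathcal H}+\sum_ia_i\{y_i-(F-F^*)(X_i)\}^2$ over $\mathcal H$. Write $\hat G=\hat F-F^*$ and $\hat G_i=\hat G(X_i)$. The normal equations say that
$$\hat F=\int\kappa(\cdot,x)\,\psi(dx),\qquad\psi=\sum_ia_i(y_i-\hat G_i)\delta_{X_i}.$$
In particular $\psi(g)=\langle\hat F,g\rangle_{\mathcal H}$ for $g\in\mathcal H$. The linearization of $\hat G$ is
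$$G^\circ(x)=\xi(R_x)-\langle F^*,R_x\rangle_{\mathcal H}.$$

Cut each sample into $M$ blocks whose sizes differ by at most one, and pair the blocks to form $M$ *groups*. A *design* $a'$ is either the full vector $(a_i)$ or the vector $(Ma_i)$ restricted to one group. For a design, define
$$u_A=\big(\sqrt{a_i'}\,\mathbf 1_A(X_i)\big)_i,\qquad\Gamma=\lambda_0^{-1}\!\int u_Au_A^\top\,d\mathfrak m,\qquad\Sigma=I-(I+\Gamma)^{-1}.$$

**Lemma A.3.** *The following hold uniformly over boxes $A$ and designs.*

(a) *$\Sigma_{ii}/a_i'=\{1+O(n^{-1/5})\}\sigma_n^2(X_i)$, and $\log\det(I+t\Gamma)\prec(tn)^{1/2}$ for $\eta\le t\le1/\eta$. The values of $\log\det(I+\Gamma)$ for different designs agree up to $O_\prec(n^{3/10})$.*

(b) *$\|\hat G\|_\infty\prec n^{-1/4}$, $\|\hat F\|_{\mathcal H}^2\prec n^{1/2}$ and $\|\hat G-G^\circ\|_*\prec1$.*

(c) *$\psi(A)\prec n^{1/4}$ and $u_A^\top(I+\Gamma)^{-1}u_A\prec n^{1/2}$. For the full design, $\|(I+\Gamma)^{-1}u_A\|_\infty\prec1$.*

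*Proof.* Apply the operator Bernstein inequality to $a_i'R_{X_i}\otimes R_{X_i}$ in the norm $\|\cdot\|_*$. Simultaneously for all $g\in\mathcal H$,
$$\Big|\sum_ia_i'g(X_i)^2-N\!\int Wg^2\Big|\prec M^{1/2}n^{-1/4}\|g\|_*^2,\tag{5}$$
and the factor $M^{1/2}$ is absent for the full design.

(a) Let $v_t(x)=\sup\{g(x)^2:\|g\|^2_{\mathcal H}+t\sum a_i'g(X_i)^2\le1\}$. By (5),
$$v_t=\{1+O(n^{-1/5})\}V_{tN}(\cdot\,;1/W)\qquad\text{for }0<t\le1/\eta.$$
We have $\Sigma_{ii}=a_i'v_1(X_i)$ and $\log\det(I+t\Gamma)=\sum_ia_i'\int_0^tv_s(X_i)\,ds$. Lemma A.2(a) gives the first two claims. For the third, apply Hoeffding's inequality to $\sum_ia_i'\int_0^1V_{sN}(X_i;1/W)\,ds$.

(b) We have $\langle G^\circ,g\rangle_*=\xi(g)-\langle F^*,g\rangle_{\mathcal H}$, so the Hilbert space bound gives $\|G^\circ\|_*\prec n^{1/4}$. The normal equations read
$$\langle\hat G,g\rangle_{\mathcal H}+\sum_i a_i\hat G_ig(X_i)=\langle G^\circ,g\rangle_*.$$
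By (5), $\|\hat G-G^\circ\|_*\prec1$. This also bounds $\|\hat F\|_{\mathcal H}$.

For any fixed bounded $g$, Bernstein's inequality gives $\xi(g)\prec(n\int g^2)^{1/2}+\|g\|_\infty$. Consequently
$$\langle\hat G,g\rangle_*\prec\|g\|_*\quad\text{for each fixed }g\in\mathcal H.\tag{6}$$
Apply (6) to $R_x$ for $x$ on a grid of polynomial size, and use Lemma A.1(c) between grid points. This bounds $\|\hat G\|_\infty$.

(c) Uniformly over boxes $B$, the data contain $\prec1+n|B|$ points in $B$, and each group contains $\prec1+n|B|/M$. This follows from Chernoff's bound on a grid of boxes. Hence $r_A=\mathbf 1_A-g_A$ satisfies
$$\|r_A\|_\infty\prec1,\qquad\int r_A^2\prec n^{-1/2},\qquad\sum_ia_i'|r_A(X_i)|\prec n^{1/2}.$$
Therefore
$$u_A^\top(I+\Gamma)^{-1}u_A=\min_g\Big\{\|g\|^2_{\mathcal H}+\sum_ia_i'(\mathbf 1_A-g)^2(X_i)\Big\}\prec n^{1/2}.$$
For the full design, the minimizer $\hat g_A$ satisfies $\|\hat g_A-g_A\|_*^2\prec n^{1/2}$ by Pythagoras and (5). Thus $\|\mathbf 1_A-\hat g_A\|_\infty\prec1$. The entries of $(I+\Gamma)^{-1}u_A$ are $\sqrt{a_i}(\mathbf 1_A-\hat g_A)(X_i)$, which proves the last claim.

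The functional $\langle\cdot,g_A\rangle_{\mathcal H}$ has $*$-norm at most $\|g_A\|_{\mathcal H}$. So (6) gives $\psi(g_A)\prec n^{1/4}$. Also
$$\psi(r_A)=\xi(r_A)-\sum_i a_i\hat G_ir_A(X_i)\prec n^{1/4}.$$
A union bound covers all boxes with vertices on the grid of mesh $1/n$. Any other box differs from one of these by slabs containing $\prec1$ observations. ∎

### A.4 The Normalizing Constant

We now condition on data satisfying Lemma A.3. Let $\mathbb E_0$ denote expectation under the prior of $F$. Put $h=F-\hat F$ and $h_i=h(X_i)$. At temperature $\tau_0$, the log pseudo-likelihood relative to $\hat F$ is
$$\mathcal L=\psi(h)-\sum_ib_i(h_i),\qquad b_i(v)=a_ie^{-y_i\hat G_i}(e^{-y_iv}-1)+a_i(y_i-\hat G_i)v.$$
The function $b_i$ is convex, with $b_i(0)=0$, $b_i'(0)\prec n^{-1/2}$ and $b_i''(v)=a_ie^{-y_i(\hat G_i+v)}$. Therefore
$$|b_i(v)-\tfrac12a_iv^2|\le C\eta v^2+n^{-3/4}\quad(|v|\le\eta),\qquad b_i(v)\ge c\eta|v|\quad(|v|>\eta).\tag{7}$$

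Let $\chi_1,\dots,\chi_n$ be arbitrary $C^2$ functions, possibly depending on the data, with $|\chi_i|,|\chi_i'|,|\chi_i''|\le1$. With $Z$ standard normal, define
$$Q_i(v)=\eta^{1/4}n^{-1/2}\big\{\chi_i(n^{1/4}v)-\mathbb E\chi_i(n^{1/4}\sigma_n(X_i)Z)\big\},\qquad Q=\sum_iQ_i(h_i).$$

**Proposition A.1.** *Let $D=\frac12\|\hat F\|_{\mathcal H}^2+\frac12\log\det(I+\Gamma)$ for the full design. Uniformly in the $\chi_i$,*
$$\log\mathbb E_0e^{\mathcal L+Q}\le-D+O_\prec(\sqrt{\eta n}),\qquad\log\mathbb E_0e^{\mathcal L}\ge-D-O_\prec(\sqrt{\eta n}).$$

*Proof.* A leaf parameter has density $\sqrt{\lambda/2\pi}\exp\{\mp\beta/2-\lambda(\cosh\beta-1)\}$. Its ratio to the $N(\mp1/(2\lambda),1/\lambda)$ density is
$$\exp\{1/(8\lambda)-\lambda(\cosh\beta-1-\beta^2/2)\}.\tag{8}$$
With these Gaussian leaves the means cancel, because $K$ is even. Given $T=(T_1,\dots,T_K)$, the function $F$ is then centered Gaussian with kernel $\kappa_T=\lambda^{-1}\sum_k\sum_{A\in T_k}\mathbf 1_A\otimes\mathbf 1_A$, and $\mathbb E_0\kappa_T=\kappa$. Define $\Gamma_T$ and $\Sigma_T$ from $\kappa_T$ in the same way as $\Gamma$ and $\Sigma$.

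*Step 1: Removing the nonlinearity.* By convexity of the exponential, $\exp\sum_i\{Q_i(h_i)-b_i(h_i)\}$ is at most the average over groups of
$$\exp\Big[M\sum_{i\in\text{group}}\{Q_i(h_i)-b_i(h_i)\}\Big].$$
Fix a group and put $a_i'=(1-C'\eta)Ma_i$ for a large constant $C'$. The extra factor changes the variances in Lemma A.3(a) by a factor $1+O(\eta)$ and $\log\det(I+\Gamma)$ by $O_\prec(\eta n^{1/2})$. It leaves the other bounds intact.

With $c$ as in (7), let
$$\mu(ds)=\delta_0(ds)+\exp\{-\tfrac c2M\eta\max(|s|,\eta)\}\,ds.$$
Since $M\eta^2\ge n^{\delta/4}$, the mass of $\mu$ is at most $1+1/n$. For every real $v$,
$$e^{M\{Q_i(v)-b_i(v)\}}\le e^{Mn^{-3/4}}\int e^{-a_i'(v-s)^2/2+MQ_i(v-s)}\mu(ds).\tag{9}$$
For $|v|\le\eta$, this follows from (7) by keeping the atom of $\mu$. For $|v|>\eta$, we use $M|Q_i|\le1$. The left side is then at most $e^{1-cM\eta|v|}$, while the range $|s-v|\le1/M$ contributes at least $M^{-1}e^{-3-cM\eta|v|/2}$ to the integral.

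Multiply (9) over the group. At a cost $O(n^{1/4})$ in the logarithm, it now suffices to bound, uniformly in the vector $s$,
$$\mathbb E_0\exp\{\psi(h)-\tfrac12\|z\|^2+\bar Q(z)\},$$
where $z_i=\sqrt{a_i'}(h_i-s_i)$ and $\bar Q(z)=M\sum_iQ_i(z_i/\sqrt{a_i'})$. The Lipschitz constant $L_Q$ of $\bar Q$ satisfies $L_Q^2\le C\sqrt{\eta n}$.

*Step 2: Integrating out the leaf parameters.* By (8), we may use Gaussian leaves at the price of a factor $\exp\{\sum_k|T_k|/(8\lambda)\}$. Given $T$, the factor $e^{\psi(h)}$ contributes $\exp\{\frac12\kappa_T[\psi]-\|\hat F\|^2_{\mathcal H}\}$ and shifts the mean. After the shift, $z\sim N(o,\Gamma_T)$ for some vector $o$.

Weighting this law by $e^{-\|z\|^2/2}$ contributes
$$\det(I+\Gamma_T)^{-1/2}\exp\{-\tfrac12o^\top(I+\Gamma_T)^{-1}o\}\tag{10}$$
and turns it into $N(m,\Sigma_T)$, where $m=(I+\Gamma_T)^{-1}o$. Note that $\|m\|^2\le o^\top(I+\Gamma_T)^{-1}o$ and $\Sigma_T\preceq I$.

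Use Gaussian concentration and the inequality $L_Q\|m\|-\|m\|^2/2\le L_Q^2/2$. For every $o$ we obtain
$$\mathbb Ee^{-\|z\|^2/2+\bar Q(z)}\le\det(I+\Gamma_T)^{-1/2}\exp\{\mathbb E\bar Q(z')+L_Q^2\},\qquad z'\sim N(0,\Sigma_T).$$
Since $|Q_i''|\le\eta^{1/4}$, we have $\mathbb EQ_i(\sqrt vZ)\le\frac12\eta^{1/4}|v-\sigma_n^2(X_i)|$. Lemma A.3(a) then gives
$$\mathbb E\bar Q(z')\le\|\Sigma_T-\Sigma\|_1+O_\prec(\eta n^{1/2}).$$
It remains to bound $\mathbb E_0e^{g(T)}$, where
$$g(T)=\frac1{8\lambda}\sum_k|T_k|+\frac12\kappa_T[\psi]-\frac12\log\det(I+\Gamma_T)+\|\Sigma_T-\Sigma\|_1 .$$

*Step 3: Averaging over the trees.* For positive semidefinite $A$ and $B$, differentiation along $A+sB$ gives
$$\|(I+A)^{-1}-(I+A+B)^{-1}\|_1\le\log\frac{\det(I+A+B)}{\det(I+A)}\le\min\big\{\log\det(I+B),\ \mathrm{tr}\,(I+A)^{-1}B\big\}.\tag{11}$$
Add $\eta\Gamma$ to both $\Gamma_T$ and $\Gamma$, and mark the resulting objects with a tilde. By (11),
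$$|\tilde g-g|\le3\log\det(I+\eta\Gamma)\prec\sqrt{\eta n}.$$

We have $I+\eta\Gamma\succeq\eta(I+\Gamma)$. By (11) and Lemma A.3(c), replacing $T_k$ by $T_k'$ therefore changes $\tilde g$ by at most $u(|T_k|+|T_k'|)$, where $u\prec n^{1/2}/(\eta K)\le n^{-3\delta/4}$. By Lemma A.1(a), each increment of the Doob martingale of $\tilde g$ has conditional exponential moment at most $1+Cu^2$. Hence
$$\log\mathbb E_0e^{\tilde g}\le\mathbb E_0\tilde g+CKu^2,\qquad Ku^2\prec n^{1/2-\delta/2}.$$

To bound the mean, put $B=(I+\tilde\Gamma)^{-1/2}(\Gamma_T-\Gamma)(I+\tilde\Gamma)^{-1/2}$. This matrix is a sum of $K$ independent centered terms, so Lemma A.3(c) gives $\mathbb E_0\|B\|_2^2\prec n/K$. Moreover $I+B\succeq(\eta/2)I$. The inequality $\log(1+x)\ge x-x^2/(1+x)$ then yields
$$\mathbb E_0\log\det(I+\tilde\Gamma_T)\ge\log\det(I+\Gamma)-O_\prec\{n/(K\eta)\}.$$
The same lower bound on $I+B$ gives $\|\tilde\Sigma_T-\tilde\Sigma\|_2\le2\|B\|_2/\eta$.

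Let $P$ project onto the eigenvectors of $\Gamma$ with eigenvalues at least $\eta$. Lemma A.3(a) with $t=1/\eta$ gives $\mathrm{rank}\,P\prec(n/\eta)^{1/2}$ and $\mathrm{tr}(P^\perp\Gamma)\prec\sqrt{\eta n}$. Split the difference into blocks and use $0\preceq\tilde\Sigma_T\preceq\tilde\Gamma_T$ on the $P^\perp$ block. This gives
$$\mathbb E_0\|\tilde\Sigma_T-\tilde\Sigma\|_1\le2\sqrt{\mathrm{rank}\,P}\;\mathbb E_0\|\tilde\Sigma_T-\tilde\Sigma\|_2+4\,\mathrm{tr}(P^\perp\Gamma)\prec n^{1/2-3\delta/16}+\sqrt{\eta n}\prec\sqrt{\eta n}.$$
Finally, $\mathbb E_0\kappa_T[\psi]=\|\hat F\|^2_{\mathcal H}$. By Lemma A.3(a), the log-determinant of the group may be replaced by that of the full design. This proves the upper bound.

*Step 4: The lower bound.* Use the full design, and draw $T$ from the prior. By Lemma A.1(a) and $K\le n^{1/\delta}$, we may truncate at $\max_k|T_k|\le\log^2n$, with a negligible change in all means. Put
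$$B=(I+\Gamma)^{-1/2}(\Gamma_T-\Gamma)(I+\Gamma)^{-1/2},\qquad o=\lambda^{-1}\sum_k\sum_{A\in T_k}\psi(A)u_A-\big(\sqrt{a_i}\hat F(X_i)\big)_i .$$
Both are centered sums over the trees. Lemma A.3(c) and the concentration inequalities show that, with prior probability tending to one, $\|B\|\le1/2$ and
$$|\mathrm{tr}\,B|+\big|\kappa_T[\psi]-\|\hat F\|_{\mathcal H}^2\big|\prec\sqrt{n/K},\qquad E_T:=o^\top(I+\Gamma_T)^{-1}o\le2\|(I+\Gamma)^{-1/2}o\|^2\prec n/K .$$

Given $T$, weight the Gaussian leaves by $\exp\{\psi(h)-\frac12\sum a_ih_i^2\}$, and call the normalized law $\nu_T$. By (10) and $\log\det(I+B)\le\mathrm{tr}\,B$, its log-normalizer is at least $-D-O_\prec(n^{1/2-\delta})$. Under $\nu_T$, the vector $(\sqrt{a_i}h_i)$ has law $N(m,\Sigma_T)$, with $m=(I+\Gamma_T)^{-1}o$.

We next show that this vector is uniformly small. Let $\mathbf e_i$ be the $i$th unit vector, and put $c=(I+\Gamma)^{-1}\mathbf e_i$ and $c^*=(I+\Gamma_T)^{-1}\mathbf e_i$. Completing the square gives
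$$c^\top\Gamma_Tc+\|\mathbf e_i-c\|^2=(\Sigma_T)_{ii}+(c-c^*)^\top(I+\Gamma_T)(c-c^*).\tag{12}$$
The left side has prior mean $\Sigma_{ii}\prec n^{-1/2}$. Since $c^\top u_A\prec1$, each tree contributes a nonnegative term that is $\prec1/K$. By Chernoff's bound, both terms on the right of (12) are $\prec n^{-1/2}$, for all $i$.

Hoeffding's inequality gives $c^\top o\prec n^{1/4}K^{-1/2}$. Cauchy–Schwarz and (12) give $(c^*-c)^\top o\prec(n^{-1/2}E_T)^{1/2}$. Thus $m_i\prec n^{-\delta/2}=\eta^2$. Also $\|m\|^2\le E_T$. With $\nu_T$-probability tending to one, we therefore have
$$\max_i|h_i|\le\eta,\qquad\sum_ih_i^2\prec n^{1/2}.$$

Under $\nu_T$, each leaf parameter is Gaussian with variance at most $1/\lambda$. Its mean is $\{\mp\frac12+\psi(A)\}/\lambda+\beta'_{k,A}$, where $\beta'$ minimizes
$$\lambda\|\beta'\|^2+\Big\|o+\sum_{k,A}\beta'_{k,A}u_A\Big\|^2.$$
The minimum equals $E_T$. Hence $|\beta_{k,A}|\prec K^{-1/2}+|\beta'_{k,A}|$. With $\nu_T$-probability tending to one, $\max|\beta_{k,A}|\le1$ and
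$$\lambda\sum_{k,A}\beta_{k,A}^4\prec1+E_T^2/\lambda\prec n^{1/2-3\delta}.$$
On these events, (7) and (8) show that restoring the true loss and the true leaf prior costs at most $O_\prec(\sqrt{\eta n})$ in the exponent. Integrating over the events proves the lower bound. ∎

### A.5 Proof of Theorem 1

*The temperature.* Put $t=\tau/\tau_0$ and $\Theta(t)=\log\mathbb E_0e^{t\mathcal L}$. Let $\Pi_t$ be the posterior of $F$ given $t$.

By (7) and $\psi(\hat F)\ge0$, we have $\mathcal L\le\psi(F)+n^{1/4}$. Then (8) and Lemmas A.1(a) and A.3(c) give
$$\Theta(t)\le O_\prec\{(1+t^2)n^{1/2}\}\qquad\text{for }0\le t\le1/\eta.$$
Proposition A.1 gives $\Theta(1)\ge-O_\prec(n^{1/2})$. Since $\Theta$ is convex, both $\Theta$ and $\Theta'$ are $O_\prec(n^{1/2})$ on $[1/2,3/2]$.

The posterior density of $t$ is proportional to
$$t^{2n_{\min}+a_0-1}\exp\{-b_0\tau_0t-t\hat L+\Theta(t)\},\qquad\hat L=\sum_ia_ie^{-y_i\hat G_i}.$$
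By (4), $\sum a_i=2n_{\min}+O_\prec(n^{1/2})$. Also $\xi(\hat G)=\langle\hat F,\hat G\rangle_{\mathcal H}+\sum a_i\hat G_i^2\prec n^{1/2}$. Hence $\hat L=2n_{\min}+O_\prec(n^{1/2})$.

For $t\le1/\eta$ with $|t-1|>n^{-1/5}$, the term $2n_{\min}(\log t-t+1)$ is at most $-cn^{3/5}$ and dominates all the errors.

For $t>1/\eta$, note that $\Theta(t)-t\hat L$ is decreasing, because the loss is nonnegative. It is therefore at most $-n_{\min}/\eta$, while the remaining factor integrates to $e^{O(n\log n)}$.

Thus $\Pi(|t-1|>n^{-1/5})$ is superpolynomially small. For the remaining values of $t$,
$$\mathrm{KL}(\Pi_t\|\Pi_1)\le(t-1)\{\Theta'(t)-\Theta'(1)\}\prec n^{3/10}.$$
If the temperature is fixed, this part of the proof is omitted.

*Statement 1.* By the entropy inequality and Proposition A.1,
$$\mathbb E_{\Pi_t}Q\le\mathrm{KL}(\Pi_t\|\Pi_1)+\log\mathbb E_{\Pi_1}e^Q\le O_\prec(\sqrt{\eta n}).$$
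Integrating over $t$ gives, uniformly in the $\chi_i$,
$$\frac1n\sum_i\big\{\mathbb E_\Pi\chi_i(n^{1/4}h_i)-\mathbb E\chi_i(n^{1/4}\sigma_n(X_i)Z)\big\}\le O_\prec(\eta^{1/4}).$$

For each $i$, choose a left or right half-line whose posterior probability exceeds its Gaussian probability by the Kolmogorov distance, up to $1/n$. Let $\chi_i$ be $cu^2$ times a smooth majorant of its indicator, with transition width $u$. Since $n^{1/4}\sigma_n\ge c$, smoothing changes the Gaussian probability by $O(u)$. The average Kolmogorov distance is therefore $\prec u+u^{-2}\eta^{1/4}$. Take $u=\eta^{1/12}$.

*Statement 3.* Observations within a sample are exchangeable. Statement 1 therefore shows that each posterior quantile of $F(X)$ equals $\hat F(X)+\sigma_n(X)\{z+o_P(1)\}$, where $z$ is the corresponding normal quantile. By Lemma A.3(b) and (5), $\sum_i(\hat G-G^\circ)^2(X_i)\prec1$. Hence $\hat G(X)=G^\circ(X)+o_P(\sigma_n(X))$.

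It remains to show that, given $X=x\in(0,1)^d$,
$$G^\circ(x)/\sigma_n(x)\Rightarrow N(0,\varrho(x)/2),\tag{13}$$
where $\varrho$ is replaced by its uniform limit.

We first show that the bias is negligible. For every $f\in\mathcal H$, we have $|\langle f,R_x\rangle_{\mathcal H}|\le\|f\|_{\mathcal H}\sigma_n(x)$. If $f=\int\kappa(\cdot,v)g(v)\,dv$ with $g\in L^2$, then
$$\langle f,R_x\rangle_{\mathcal H}=\int gR_x=O(\sigma_n(x)/\sqrt N).$$
Such $f$ are dense in $\mathcal H$, because the elements of $\mathcal H$ are continuous. Hence $\langle F^*,R_x\rangle_{\mathcal H}=o(\sigma_n(x))$.

The summands of $\xi(R_x)$ are independent and $\prec n^{-1/2}=o(\sigma_n(x))$. In particular, conditioning on one observation is immaterial. Their individual means are $O(1/n)$, since $N\int WR_x=1-\langle R_x,1\rangle_{\mathcal H}=O(1)$. By (4), the sum is centered and has variance $s_n^2(x)+O(1/n)$, where
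$$s_n^2(x)=N\!\int\varrho WR_x^2 .$$

To evaluate $s_n^2$, use $\varphi=NWR_x$ as a trial function in (1). For small $u$ of either sign,
$$V_N\big(x;(1+u\varrho)/W\big)\le\sigma_n^2(x)+us_n^2(x).$$
By Lemma A.2(b), the left side divided by $\sigma_n^2(x)$ tends to $\sqrt{1+u\varrho(x)}$. Letting $u\to0$ from both sides gives $s_n^2(x)/\sigma_n^2(x)\to\varrho(x)/2$.

The Lindeberg theorem now proves (13). Statement 3 follows by bounded convergence, since the density of $X$ is bounded below. ∎

### A.6 Proofs of the Corollaries

For Corollary 1, the quantile expansion gives $\tilde F(X)=\hat F(X)+o_P(\sigma_n(X))$ and $\hat\varrho(X)-\varrho(X)\to0$ in probability. The endpoints of the calibrated interval are thus
$$\hat F(X)\pm\sigma_n(X)\big\{z_\alpha\sqrt{\varrho(X)/2}+o_P(1)\big\},$$
and (13) gives the claim.

For Corollary 2, set $a_i=s^{-2}$, $y_i=\varepsilon_i$ and $N=n/s^2$, and let $W$ be the density of the covariates. Then (4) holds with $\varrho\equiv1$. Truncating the errors symmetrically at $\log n$ changes nothing outside an event of superpolynomially small probability, so Section A.3 applies.

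In Section A.4 we now have $b_i(v)=a_iv^2/2$, which satisfies (7). The leaves are centered Gaussian, so the correction (8) is not needed.

In Section A.5, let $t$ be $s^2$ divided by the variance parameter. It has a gamma prior, the likelihood carries the factor $t^{n/2}$, and
$$\hat L=\tfrac12\sum_i a_i(\varepsilon_i-\hat G_i)^2=n/2+O_\prec(n^{1/2}).$$
The argument therefore applies with $n/2$ in place of $2n_{\min}$. It gives statement 1 and (13) with variance $1/2$, from which both coverage limits follow. ∎
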